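# Aligning two random samples by increasing deformations: the sharp number of order-isomorphic parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least number of parts into which two independent uniform permutations of length $n$ can be split so that corresponding parts are order-isomorphic. With high probability it is $(1+o(1))(n/e)^{1/3}$, with a power saving in the error. This solves asymptotically a problem of Dudek, Grytczuk and Ruciński. It also answers a question of Groenland, Johnston, Korándi, Roberts, Scott and Tan, who proved the bound $O(n^{1/3}\log^{11/6}n)$. For two samples in dimension $d\ge2$ we obtain $(1+o(1))(n/e)^{(d-1)/(d+1)}$. The proof rests on an entropy estimate for a planted alignment model.

## 1. Introduction

Comparing two data sets recorded on unknown scales is a basic task in registration. On the line, two samples of equal size are always images of each other under an increasing function, so the comparison is informative only when the deformation is constrained. One may control the displacement of the points, as in Ajtai, Komlós and Tusnády (1984) and Leighton and Shor (1989), or the distortion of distances, as in Benjamini et al. (2026). In higher dimension one may instead allow arbitrary increasing deformations, provided they act on each coordinate separately. Only the ranks then matter. A planar sample becomes a permutation, and the comparison becomes a question about common patterns, see for instance Bukh and Rudenko (2020).

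A single deformation of this kind is very unlikely to map one random sample onto another. It is therefore natural to split the samples $X$ and $Y$ into $K$ parts and to ask that
$$Y^a=\varphi_a(X^a),\qquad a=1,\dots,K,$$
with one deformation for each part. The least such $K$ is the analogue, for permutations, of the graph decomposition number of Chung et al. (1979). Dudek, Grytczuk and Ruciński (2021) asked for its value for two random permutations. Common patterns have length $O(n^{2/3})$, so it is at least of order $n^{1/3}$. The best published upper bound that we know is $O(n^{1/3}\log^{11/6}n)$, due to Groenland et al. (2023), whose Problem 3.1 asks whether $O(n^{1/3})$ parts suffice. We show that they do, and we find the exact constant in every dimension.

Several ingredients come from earlier work. We combine a very small lower bound on a probability with concentration, as Frieze (1990) did. We compare two solutions along alternating cycles, as is usual for planted matchings (Ding et al., 2023), and we reveal them in random order, following Radhakrishnan (1997) and Linial and Luria (2014). The count of two chains with common points underlies the second moment calculation of Lifschitz and Pittel (1981); we need a version with arbitrary weights. For the last few points we sort matched pairs by their displacement and colour them, as Groenland et al. (2023) do, using a reservoir in the manner of Rödl, Ruciński and Szemerédi (2006).

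Section 2 describes the model and Section 3 states the main result. In Section 4 we study a planted model and deduce that almost all points can be aligned with the optimal number of deformations. Section 5 completes the alignment and draws a consequence for testing. All proofs are collected in Section 6.

## 2. A piecewise deformation model for two samples

Fix $d\ge2$. Let $X$ and $Y$ be independent samples of $n$ i.i.d. uniform points of $[0,1)^d$. A *deformation* is a map $x\mapsto(\varphi^1(x_1),\dots,\varphi^d(x_d))$, where each $\varphi^i$ is an increasing bijection of $\mathbb R$. Two finite sets are *order-isomorphic* if a deformation maps one onto the other. Equivalently, some bijection between them preserves the order in every coordinate.

We consider the model
$$\text{there are partitions }X=\bigcup_{a=1}^KX^a,\quad Y=\bigcup_{a=1}^KY^a\quad\text{with }X^a\text{ order-isomorphic to }Y^a\text{ for all }a.\tag{$\mathcal H_K$}$$
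Empty parts are allowed. Write $U(X,Y)$ for the least $K$ such that $\mathcal H_K$ holds, and $U_n=U(X,Y)$.

For $d=2$ the ranks of $X$ and $Y$ define two independent uniform permutations, and $\mathcal H_K$ says that they are $K$-similar in the sense of Groenland et al. (2023). The law of $U_n$ is unchanged if each sample is drawn from any product of continuous distributions.

Throughout, $C$ denotes a positive constant that depends only on $d$ and may change from line to line. Logarithms are natural, and $H$ denotes Shannon entropy. An event holds *with overwhelming probability* if its complement has probability $o(n^{-A})$ for every $A$.

## 3. Asymptotic behavior of the number of deformations

Set
$$\gamma=\frac{d-1}{d+1},\qquad K_n=(n/e)^{\gamma}.$$

**Theorem 3.1.** *There is $c=c(d)>0$ such that, with overwhelming probability,*
$$K_n-1\le U_n\le(1+n^{-c})K_n .$$
*In particular, two independent uniform permutations of length $n$ need $(1+O(n^{-c}))(n/e)^{1/3}$ parts.*

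Since $U_n\le n$, we also have $\mathbb EU_n\sim K_n$. The lower bound comes from the following union bound.

**Proposition 3.2.** *For all $n,K\ge1$, $\ \mathbb P(U_n\le K)\le(K/K_n)^{(d+1)n}$.*

The content of Theorem 3.1 is that this count is asymptotically exact. Our argument proves existence and does not give an efficient algorithm. It is specific to two samples: we do not treat the simultaneous decomposition of three or more, which Groenland et al. (2023) also consider.

## 4. A planted model for the alignment

In this section $k$ is a large integer and
$$K=\big\lceil(k/e)^{(d-1)/2}\big\rceil,\qquad n=Kk,\qquad Q=\big\lceil k^{1/(100d)}\big\rceil,\qquad m=Qk.\tag{1}$$
The number $\lambda=K^2(e/k)^{d-1}$ satisfies $1\le\lambda\le1+C/K$ and $K^{d+1}=\lambda(n/e)^{d-1}$. Hence $K\le K_n+C$. We also have $K\ge\sqrt{k/e}$, $n\le k^d$ and $k^d\le CnK$.

### 4.1. Entropy of the planted model

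Let $\mathbb M=\{0,\dots,m-1\}$. The *cell* of $x\in[0,1)^d$ is $\lfloor mx\rfloor\in\mathbb M^d$.

Each part will receive its own small translation. There are $K$ integers in $[0,8K^2)$ whose nonzero differences are all distinct (Erdős and Turán, 1941). Write them with $d$ digits in base $T=\lceil(8K^2)^{1/d}\rceil$, and multiply the digit vectors by $\kappa=\lfloor k/T\rfloor$. This gives vectors $v_1,\dots,v_K\in\kappa\mathbb Z^d\cap[0,k)^d$ whose differences $v_a-v_b$, $a\ne b$, are all distinct.

A *chain* is a finite subset of $\mathbb R^2$ whose points can be listed with both entries strictly increasing. A *block* is a set of $k$ pairs $(z,z')\in\mathbb M^d\times\mathbb M^d$ such that, for each coordinate $i$, the projections $(z_i,z_i')$ form a chain of $k$ points. There are $\binom mk^{2d}k!^{\,d-1}$ blocks.

A *scheme* is a sequence $\phi=(\phi_1,\dots,\phi_K)$ of blocks. A pair $(z,z')\in\phi_a$ has *label* $a$, *left end* $z$ and *right end* $z'+v_a \bmod m$. The *output* $\Omega(\phi)$ consists of the multiset of the $n$ left ends and the multiset of the $n$ right ends.

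**Proposition 4.1.** *If $\phi$ is a uniform random scheme, then*
$$H(\Omega(\phi))\ge2n\log\frac{em^d}{n}-C\,\frac{n\log n}{Q}.$$

Up to the error term, the right side is the entropy of two multisets of $n$ independent uniform cells. Thus the planted samples have almost as much entropy as unrelated ones.

### 4.2. Alignment of almost all the points

**Corollary 4.2.** *Let $n$ be as in (1). With overwhelming probability there are $L_1\subset X$ and $L_2\subset Y$ with $|L_1|=|L_2|\le2nQ^{-1/3}$ and $U(X\setminus L_1,Y\setminus L_2)\le K$.*

## 5. Completing the alignment

### 5.1. Absorption of the remaining points

Corollary 4.2 says nothing about the shape of $L_1$ and $L_2$. The next result handles arbitrary remainders, provided some fresh points have been set aside.

**Proposition 5.1.** *Let $n^{3/4}\le N\le n$, and let $R_1,R_2$ be the last $N$ points of $X,Y$. Let $L_1,L_2$ be subsets of the first $n-N$ points of $X,Y$, chosen as functions of these first points only, with $|L_1|=|L_2|\le N/20$. With overwhelming probability,*
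$$U(L_1\cup R_1,L_2\cup R_2)\le CN^{\gamma}\log^5n .$$

### 5.2. Goodness of fit

Theorem 3.1 identifies when a fit of $\mathcal H_K$ is evidence of a link between the samples. Consider the test that rejects independence when $U(X,Y)\le K$. It always rejects under $\mathcal H_K$, and its level is at most $(K/K_n)^{(d+1)n}$, which tends to zero for $K\le K_n-1$. For $K\ge(1+n^{-c})K_n$, two unrelated samples satisfy $\mathcal H_K$ with overwhelming probability.

## 6. Appendix

We use the following standard facts.

* If $\mathsf q(\cdot\mid V)$ is a sub-probability, then $H(Z\mid V)\le\mathbb E[-\log\mathsf q(Z\mid V)]$. We call $-\log\mathsf q$ the *cost* of transmitting $Z$ to a receiver who knows $V$. Successive costs add, and a choice among $B$ possibilities costs $\log B$. The code may depend on auxiliary variables independent of $(Z,V)$.
* A sum of independent Bernoulli variables with total mean at most $\mu$ exceeds $t\ge\mu$ with probability at most $(e\mu/t)^t$. We also use the inequalities of Chernoff and Azuma–Hoeffding, Hoeffding's inequality for sampling without replacement, and the bounded differences inequality.
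* (Tropp, 2012, Theorem 1.6.) Let $Z_t$ be independent centered $p\times p$ matrices with $\|Z_t\|\le R$, and suppose that $\sum\mathbb EZ_tZ_t^{\top}$ and $\sum\mathbb EZ_t^{\top}Z_t$ have norm at most $\sigma^2$. Then $\mathbb P(\|\sum Z_t\|\ge x)\le2p\exp\{-x^2/(2\sigma^2+2Rx/3)\}$.

The two lemmas below use the parameters (1). Let $j+l=k$. A *triple of type $j$* consists of sets $C_0,C_1,C_2\subset\mathbb M^2$ of sizes $j,l,l$ such that $C_0\cup C_1$ and $C_0\cup C_2$ are chains of $k$ points.

**Lemma 6.1.** *Let $w^{r,s}$, $r,s\in\{1,2\}$, be positive functions on $\mathbb M$, each with sum $Ql+k$. Put $\alpha=j/k$. Then, with the convention $0^0=1$,*
$$\Sigma:=\sum_{\text{triples of type }j}\ \prod_{r=1}^2\prod_{(p,q)\in C_r}\sqrt{w^{r,1}(p)\,w^{r,2}(q)}\ \le\ \big(e(Q+1)\big)^{2(k+l)}\alpha^{-j/2}.$$

*Proof.* Let $M>1$ and $\rho>0$ satisfy
$$y^2(y^2-4y+4M)\ge\rho^4\qquad\text{for all }y\ge M.\tag{2}$$
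We first show that
$$\Sigma\le\big(e(Q+1)\big)^{2(k+l)}M^{2k}\rho^{-2j}.\tag{3}$$

Extend the weights to step functions on $[0,m)$, and let each point of a triple range over the unit square of which it is the lower left corner. The chain conditions are preserved. So $\Sigma$ is at most the corresponding integral over triples with real entries.

Put $\nu=k+l=j+2l$. For a real triple, list the first entries as $p_1<\dots<p_\nu$ and the second entries as $q_1<\dots<q_\nu$. Let the words $\epsilon,\epsilon'\in\{0,1,2\}^\nu$ record the sets from which these entries come. These data determine the triple. Every point of $C_1$ or $C_2$ is comparable with every point of $C_0$. The words are therefore *compatible*: their zeros are at the same places, and they contain equally many ones in each maximal run of nonzero letters.

Set $u_0=u_0'=\rho$, and $u_r=\sqrt{Mw^{r,1}}$, $u_r'=\sqrt{Mw^{r,2}}$ for $r=1,2$. Then
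$$\rho^{2j}M^{2l}\,\Sigma\le\int_{p_1<\dots<p_\nu}\int_{q_1<\dots<q_\nu}\ \sum_{\epsilon,\epsilon'\text{ compatible}}\ \prod_{t=1}^{\nu}u_{\epsilon_t}(p_t)\,u'_{\epsilon'_t}(q_t).\tag{4}$$

We bound the inner sum in $L^2$ of the unit circle with its uniform probability. Let $P$ be the projection on constants, and put
$$F_p(\zeta)=u_1(p)\zeta+u_2(p),\qquad F_q'(\zeta)=u_1'(q)\zeta+u_2'(q),\qquad T_t=\rho^2P+F_{p_t}\overline{F'_{q_t}},$$
where the last term acts by multiplication. The inner sum in (4) equals $\langle1,T_1\cdots T_\nu1\rangle$. Indeed, the factors $P$ mark the zeros, and taking the constant term over a run forces the numbers of ones to agree.

Fix $p$, and write $b=u_1(p)^2+u_2(p)^2$ and $y=y(p)=M+b/2$. Then $y^2-2b=y^2-4y+4M>0$ and $|F_p|^2\le2b$. By (2),
$$\int\frac1{y^2-|F_p|^2}=\big((y^2-b)^2-4u_1^2u_2^2\big)^{-1/2}\le\big(y^2(y^2-2b)\big)^{-1/2}\le\rho^{-2}.$$
The Cauchy–Schwarz inequality gives $\rho^2|\int f|^2\le\int|f|^2(y^2-|F_p|^2)$ for every $f$, that is,
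$$\rho^2\Big|\int f\Big|^2+\|F_pf\|^2\le y(p)^2\|f\|^2.$$
The same holds for $F_q'$, with $y'(q)=M+(u_1'(q)^2+u_2'(q)^2)/2$. Consequently
$$|\langle f,T_tg\rangle|\le\rho^2\Big|\int f\Big|\Big|\int g\Big|+\|F_{p_t}f\|\,\|F'_{q_t}g\|\le y(p_t)\,y'(q_t)\,\|f\|\,\|g\|.$$
Both $y$ and $y'$ have integral $M(m+Ql+k)\le M(Q+1)\nu$ over $[0,m)$. So the right side of (4) is at most
$$\frac{(M(Q+1)\nu)^{2\nu}}{\nu!^2}\le\big(eM(Q+1)\big)^{2\nu}.$$
Since $2\nu-2l=2k$, this proves (3).

For $j\ge1$ it remains to choose $M,\rho$ satisfying (2) and $M^4\le(\rho^4/\alpha)^\alpha$.

If $\alpha\le1/3$, take $M=1+\alpha/3$ and $\rho^4=4\alpha$. Condition (2) reads $y^2(y-2)^2\ge\frac43\alpha(3-y^2)$. It holds because $\frac43\alpha\le\frac12$ and, for $y=1+z$ with $z\ge0$,
$$2y^2(y-2)^2-(3-y^2)=z(2-3z+2z^3)\ge0 .$$
Moreover $M^4\le e^{4\alpha/3}\le4^\alpha$.

If $\alpha\ge1/3$, take $M=\rho=9/8$. For $y=Mz$ with $z\ge1$,
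$$y^2(y^2-4y+4M)-M^4=\frac{M^3}{8}(z-1)\Big[\big(z-\tfrac32\big)^2(9z+4)+\tfrac34z\Big]\ge0 .$$
Moreover
$$-\alpha\log\alpha\ge\frac{2\alpha}{1+\alpha}(1-\alpha)\ge\frac{1-\alpha}2\ge4(1-\alpha)\log M,$$
which is the required inequality.

Finally, if $j=0$, use (3) with $M=1+t/3$ and $\rho^4=4t$, and let $t\downarrow0$. $\square$

**Lemma 6.2.** *Put $\Lambda=Q\sqrt k\log n$, $\Xi=Q^{2d}Kk^{-1/2}$ and $\Delta=Kk^{-1/3}$. For large $k$ the following hold.*

*i) For every $x\in\mathbb Z^d$, at most $\Xi$ ordered pairs $(a,b)$ with $a\ne b$ satisfy $v_a-v_b\in x+[-2\Lambda,2\Lambda]^d$ modulo $m$.*

*ii) With overwhelming probability a uniform scheme is regular, in the following sense. All its pairs satisfy $|z-z'|_\infty\le\Lambda$. Also, whenever the values of two coordinates are prescribed, at most $\Delta$ left ends and at most $\Delta$ right ends take these values.*

*Proof.* The differences are distinct points of $\kappa\mathbb Z^d\cap(-k,k)^d$, and $\kappa$ is of order $k^{1/d}$. So their number in i) is at most
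$$C(1+\Lambda/\kappa)^d\le CQ^dk^{d/2-1}\log^dn\le\Xi.$$

In a uniform block, each projected chain pairs two uniform $k$-subsets of $\mathbb M$ in increasing order. By Hoeffding's inequality, with overwhelming probability each of these subsets has $x/Q\pm\frac14\sqrt k\log n$ elements below $x$, for all $x\in\mathbb M$. This gives $|z-z'|_\infty\le\Lambda$.

A block has at most one left end with two prescribed coordinates, and it has one with probability $k/m^2$. The blocks are independent, so the total exceeds $\Delta$ with probability at most $(ek^{-2/3})^{\Delta}$. Here $\Delta\ge k^{1/6}/2$. The same bound holds for right ends, and a union bound proves ii). $\square$

**Proof of Proposition 3.2.** There are $K^{2n}$ ways to give labels in $\{1,\dots,K\}$ to the points of both samples. If the two labellings have the same part sizes $k_1,\dots,k_K$, all corresponding parts are order-isomorphic with probability $\prod_ak_a!^{-(d-1)}$. Otherwise the probability is zero. By convexity,
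$$\prod_ak_a!\ge\prod_a(k_a/e)^{k_a}\ge\Big(\frac n{eK}\Big)^n.$$
Hence $\mathbb P(U_n\le K)\le K^{2n}(eK/n)^{(d-1)n}=(K/K_n)^{(d+1)n}$. $\square$

**Proof of Proposition 4.1.** Write $\Omega=\Omega(\phi)$ and $h=2d\log(eQ)+(d-1)\log(k/e)$. The number of blocks and Stirling's bounds give
$$H(\phi)\ge nh-Cn/Q,\qquad\text{and we have}\qquad h-\log\lambda=2\log(em^d/n).$$
Given $\Omega$, draw two independent *replicas* $\phi^1,\phi^2$ from the conditional law of $\phi$. Each is a uniform scheme, and
$$H(\phi^1,\phi^2)=H(\Omega)+2H(\phi\mid\Omega)=2H(\phi)-H(\Omega).$$
It therefore suffices to prove that
$$H(\phi^1,\phi^2)\le nh+n\log\lambda+Cn\log n/Q.\tag{5}$$

Call the pairs of $\phi_a^1\c\cap\phi_a^2$ *shared*, and the other pairs of $\phi_a^1$ and $\phi_a^2$ *private*. Let $j_a$ be the number of shared pairs with label $a$, and put $l_a=k-j_a$ and $\alpha_a=j_a/k$. We transmit $\mathbf j=(j_a)$, then the projections of all pairs, then the shared pairs, and finally the private pairs.

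*Step 1: the projections.* Project on coordinate $i$ the shared pairs with label $a$, the private pairs of $\phi^1_a$, and the private pairs of $\phi^2_a$. This gives a triple $\Gamma_{a,i}=(C_0,C_1,C_2)$ of type $j_a$. Order the indices $(a,i)$ lexicographically. Let $\mathcal F_{a,i}$ be generated by $\mathbf j$ and the triples that precede $\Gamma_{a,i}$.

Below, $r\in\{1,2\}$ denotes a replica and $s\in\{1,2\}$ a side, left or right. Let $\xi^{r,s}_{a,i}(p)$ be the indicator that some point of $C_r$ has $s$-th entry $p$. Define
$$w^{r,s}_{a,i}(p)=Q^{-1}+Q\,\mathbb E\big[\xi^{r,s}_{a,i}(p)\mid\mathcal F_{a,i}\big].$$
These weights lie in $[Q^{-1},Q+1]$, and their sum over $p$ is $k+Ql_a$.

For a cell $x$ on side $s$, put $x^a=x$ if $s=1$ and $x^a=x-v_a\bmod m$ if $s=2$. Set
$$W_a^{r,s}(x)=\prod_{i=1}^dw^{r,s}_{a,i}(x_i^a).$$
For a private pair $\pi$ of replica $r$ with label $a$, let $W_s(\pi)$ be the value of $W_a^{r,s}$ at its end on side $s$. Put
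$$\Theta=\frac12\sum_{\pi\text{ private}}\log\big(W_1(\pi)W_2(\pi)\big).$$

Transmit $\Gamma_{a,i}$ with probability proportional to its summand in Lemma 6.1, using the weights $w^{r,s}_{a,i}$, which the receiver knows. The logarithms of these summands add up to $\Theta$. The vector $\mathbf j$ costs $K\log(k+1)$. Hence
$$H(\mathbf j,\Gamma)\le d\,\mathbb E\sum_a\Big[2(k+l_a)\log(eQ)-\frac{j_a}2\log\alpha_a\Big]-\mathbb E\Theta+Cn/Q.\tag{6}$$

*Step 2: the shared pairs.* Given their projections, the shared pairs with label $a$ can be chosen in $j_a!^{\,d-1}$ ways. Therefore
$$H(\text{shared pairs}\mid\mathbf j,\Gamma)\le(d-1)\,\mathbb E\sum_a\big[j_a\log(k/e)+j_a\log\alpha_a\big]+Cn/Q.\tag{7}$$

*Step 3: the private pairs.* We claim that
$$H(\text{private pairs}\mid\mathbf j,\Gamma)\le\mathbb E\Theta+2\,\mathbb E\sum_al_a\log\frac K{(eQ)^d}+C\frac{n\log n}Q.\tag{8}$$

Call a label $a$ *eligible* for $(r,s,x)$ if $\xi_{a,i}^{r,s}(x^a_i)=1$ for all $i$. The $d$ chain points that witness this are its *slots*. Each slot is the projection of exactly one private pair of $\phi^r_a$, its *owner*. A private pair is determined by $\Gamma$, its replica, its label and its end on a given side, because its slots then give all the coordinates of the other end.

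Consider the sum
$$\sum_{a\text{ eligible for }(r,s,x)}\frac1{W_a^{r,s}(x)}=\sum_{a=1}^K\prod_{i=1}^d\frac{\xi^{r,s}_{a,i}(x^a_i)}{w^{r,s}_{a,i}(x^a_i)}.\tag{9}$$
The $a$-th term on the right lies in $[0,Q^d]$. By successive conditioning, its mean given $\mathcal F_{a,1}$ is at most $Q^{-d}$. By the Azuma–Hoeffding inequality, (9) exceeds $\bar S=(1+1/Q)KQ^{-d}$ with probability at most $\exp(-2KQ^{-4d-2})$.

Let $\mathcal E$ be the event that both replicas are regular and that (9) is at most $\bar S$ for all $r,s,x$. It holds with overwhelming probability. We first transmit whether it occurs. Outside $\mathcal E$ we use a trivial code of cost $Cn\log n$. We now describe the code on $\mathcal E$.

*Cycles and pieces.* View the private pairs as edges of a bipartite multigraph joining left cells to right cells. Orient those of replica 1 from left to right, and those of replica 2 from right to left. The replicas have the same output, so every vertex has equal in-degree and out-degree. Decompose the graph into directed cycles by a fixed rule.

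Every cycle carries at least two labels. Indeed, suppose that all its labels were $a$. Its edges from the two replicas would then match the same set of points $z$ to the same set of points $z'$. Both matchings are increasing in the first coordinate, so they would coincide, and these pairs would be shared.

A cycle of length at most $Q$ is called a *closed piece*. We start it at a vertex such that its last two edges have different labels. These two edges are *special*, and all other edges are *ordinary*. Longer cycles are cut into *open pieces*, which are paths of length at most $Q$. This can be done with at most $4n/Q$ open pieces in all. Let $t\le n$ be the number of closed pieces.

We transmit the numbers of pieces of both kinds, and then the starting vertex and the length of each piece. There are at most $2Qm^d$ such descriptions. We send those of the closed pieces as a multiset, so the total cost is at most
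$$t\log\frac{CQm^d}{t}+C\frac{n\log n}{Q}.\tag{10}$$

Assign independent uniform priorities in $[0,1]$ to the listed pieces. Transmit the pieces in decreasing order of priority, edge by edge. At each edge the receiver knows the starting cell $x$ and its side $s$, hence also the replica $r$. Only the label has to be sent.

*Special edges.* Let the two special edges of a closed piece have labels $a\ne b$. The receiver knows where the first starts and where the second ends. By regularity, this displacement equals $\pm(v_a-v_b)$ modulo $m$, with a known sign, up to $2\Lambda$ in each coordinate. By Lemma 6.2 i), the two labels together cost at most $\log\Xi$.

*Ordinary edges.* Call an eligible label *available* if none of its owners has been transmitted. The true label is available. We send it with probability proportional to $1/W^{r,s}_a(x)$ among the available labels. For an edge $\pi$ this costs $\log W_s(\pi)+\log S_\pi$, where $S_\pi$ is the part of the sum (9) that comes from available labels.

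Call an eligible label *exceptional* for $\pi$ if one of its owners lies in the piece of $\pi$, or if two of its slots have owners in a common piece. Let $N_\pi$ be the number of such labels. Given that the piece of $\pi$ has priority $\tau$, every other eligible label is available with probability $\tau^d$. Put $\theta_\pi=Q^dN_\pi/\bar S$. Averaging over the priorities, Jensen's inequality gives
$$\mathbb E_{\rm prio}\log S_\pi\le\log\bar S+\int_0^1\log(\tau^d+\theta_\pi)\,d\tau\le\log\frac K{(eQ)^d}+\frac1Q+C\theta_\pi^{1/d}.\tag{11}$$
Here we used $\int_0^\infty\log(1+\theta\tau^{-d})\,d\tau=C\theta^{1/d}$, which is finite because $d\ge2$.

At most $Q$ labels are exceptional for $\pi$ for the first reason. For the second, choose two edges in a common piece, possibly equal, and two distinct coordinates. This can be done in at most $2d^2nQ$ ways. The choice fixes the label, the replica, the side and two coordinates of the starting cell of $\pi$. By regularity it leaves at most $\Delta$ edges $\pi$. Thus $\sum_\pi N_\pi\le CnQ\Delta$, and $\sum_\pi\theta_\pi\le CnQ^{2d+1}k^{-1/3}$. By concavity and the choice of $Q$,
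$$\sum_\pi\theta_\pi^{1/d}\le CnQ^3k^{-1/(3d)}\le Cn/Q.\tag{12}$$

*Total cost.* Charge every edge $\pi$, special or not, the amount $\log W_s(\pi)+\log(K/(eQ)^d)$, where $s$ is its starting side. This amount is at least $\log(K/(eQ^2)^d)$. By (10)–(12), the expected cost exceeds the total charge by at most
$$t\log\frac Bt+C\frac{n\log n}Q,\qquad B=CQm^d\,\Xi\,\frac{(eQ^2)^{2d}}{K^2}.$$
Since $k^d\le CnK$, we have $B\le CQ^{7d+1}nk^{-1/2}\le Cn/Q$. Also $t\log(B/t)\le B$ for every $t$.

The total charge is always at most $Cn\log n$ in absolute value, so removing the restriction to $\mathcal E$ changes its expectation by $o(1)$. We have thus proved (8) with $\Theta$ replaced by the sum of $\log W_1(\pi)$ over the private pairs of replica 1 and of $\log W_2(\pi)$ over those of replica 2. Reversing all the orientations gives the same bound with $W_1$ and $W_2$ exchanged. The average of the two bounds is (8).

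*Step 4: conclusion.* Add (6), (7) and (8). The terms $\mathbb E\Theta$ cancel. The coefficient of $j_a\log\alpha_a\le0$ is $d/2-1\ge0$, so these terms may be dropped. What remains for label $a$ is
$$2d(k+l_a)\log(eQ)+(d-1)(k-l_a)\log\frac ke+2l_a\log\frac K{(eQ)^d}=kh+l_a\log\lambda .$$
Since $l_a\le k$ and $\lambda\ge1$, this proves (5). $\square$

**Proof of Corollary 4.2.** Let $P_1$ be the law of $\Omega(\phi)$ and let $\mathcal S$ be its support. Let $P_0$ be the law of the two multisets of cells of $X$ and $Y$. If $\omega$ has multiplicities $\mu_s(x)$, then
$$-\log P_0(\omega)=2\log\frac{m^{dn}}{n!}+\sum_{s,x}\log\mu_s(x)!\ \le\ 2n\log\frac{em^d}{n}+\sum_{s,x}\binom{\mu_s(x)}2 .$$
On each side, a block occupies a given cell at most once, and does so with probability $k/m^d$. So the last sum has $P_1$-expectation at most $n^2/m^d\le n/Q$. Jensen's inequality and Proposition 4.1 yield
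$$\log P_0(\mathcal S)=\log\mathbb E_{P_1}\frac{P_0(\omega)}{P_1(\omega)}\ge\mathbb E_{P_1}\log P_0(\omega)+H(\Omega)\ge-C\frac{n\log n}Q .$$

Let $D$ be the least number of the $2n$ sample points that must be moved to bring the pair of multisets into $\mathcal S$. Changing one point changes $D$ by at most one. The bounded differences inequality gives $P_0(\mathcal S)=\mathbb P(D=0)\le\exp(-(\mathbb ED)^2/n)$, so $\mathbb ED\le Cn\sqrt{\log n/Q}$. The same inequality then shows that $D\le nQ^{-1/3}$ with overwhelming probability.

Take a scheme whose output is given by the moved samples, and identify its ends with the sample points. Discard the pairs that contain a moved point, and those whose point in $Y$ has a coordinate below $1/Q$. With overwhelming probability at most $D+2dn/Q\le2nQ^{-1/3}$ pairs are discarded.

Since $v_a\in[0,k)^d$ and $k=m/Q$, no remaining right end was reduced modulo $m$. For each label and each coordinate, the cells of the remaining pairs therefore form a chain, and so do the points themselves. Each label gives two order-isomorphic parts. $\square$

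**Proof of Proposition 5.1.** Put $X'=L_1\cup R_1$, $Y'=L_2\cup R_2$, $N'=|X'|=|Y'|$ and $g=\lceil N^{2/(d+1)}\rceil$.

For each sample $s$ and each coordinate, cut $[0,1)$ into $g$ equal intervals. Refine this partition, using quantiles of $L_s$, into $G=2g$ intervals that each contain this coordinate for at most $N/g$ points of $L_s$. We obtain one grid for each sample, with boxes indexed by $\{0,\dots,G-1\}^d$. Write $\iota(x)$ for the index of the box of a point $x$. A *slab* is the union of the boxes with one index coordinate fixed.

Since $g^d\ge N^{4/3}\ge n$, with overwhelming probability every box contains at most $\log n$ points of its sample. Likewise, every slab contains at most $3N/g$ points of $X'$, respectively $Y'$.

Call $(x,y)\in X'\times Y'$ *admissible* unless $x\in L_1$ and $y\in L_2$. Its *shift* is $\iota(y)-\iota(x)\bmod G$. With overwhelming probability,
$$\text{for each shift and each slab, at most }2\log^2n\text{ admissible pairs with this shift have }x\text{ in this slab.}\tag{13}$$
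To see this, condition on all the points except $R_2$. The points of $X'$ in the slab, once shifted, specify at most $3N/g$ boxes, each of volume at most $g^{-d}$. These boxes receive on average at most $3N^2/g^{d+1}\le3$ points of $R_2$, hence at most $\log n$ with overwhelming probability. Each such point has at most $\log n$ partners. Pairs with $x\in R_1$ are treated symmetrically, and a union bound gives (13).

Fix samples with these properties. Let $A_v$ be the $0$–$1$ matrix of the admissible pairs with shift $v$. Its row and column sums are at most $\log n$, and so is its norm. Draw $S=\lceil G^d\log^3n/N'\rceil$ independent uniform shifts, and let $A$ be the sum of their matrices. Put $\delta=SN'/G^d\ge\log^3n$, and let $J$ be the all-ones matrix.

The matrix $\mathbb EA$ equals $(\delta/N')J$ with the block $L_1\times L_2$ set to zero, so it is within $\delta/20$ of $(\delta/N')J$ in norm. The matrices $\mathbb EA_vA_v^\top$ and $\mathbb EA_v^\top A_v$ are symmetric and nonnegative, with row sums at most $N'G^{-d}\log n$. Apply the matrix Bernstein inequality with $R=2\log n$ and $\sigma^2=\delta\log n$, and Chernoff's inequality to the row and column sums. They show that some choice of the shifts satisfies
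$$\|A-(\delta/N')J\|\le0.2\,\delta,\qquad\text{and all row and column sums of }A\text{ are at least }0.9\,\delta.$$

The support of $A$ then contains a perfect matching. Otherwise, by Hall's theorem, $A$ vanishes on some $V\times V'$ with $|V|+|V'|>N'$. By symmetry we may assume $|V'|>N'/2$. The complement $V''$ of $V'$ has size less than $\min(|V|,N'/2)$, and we reach the contradiction
$$0.9\,\delta|V|\le\mathbf 1_V^\top A\mathbf 1_{V''}\le\delta\frac{|V||V''|}{N'}+0.2\,\delta\sqrt{|V||V''|}\le0.7\,\delta|V|.$$

Sort the matched pairs into at most $2^dS$ groups according to the integer vector $\iota(y)-\iota(x)$. Within a group, say that two pairs conflict if their points in $X'$ lie in a common slab. By (13), a greedy colouring splits each group into at most $2d\log^2n+1$ classes without conflicts.

In such a class the indices $\iota(x)$ are distinct in every coordinate, and the indices $\iota(y)$ are their translates by one vector. So the class gives two order-isomorphic parts. As $S\le CN^\gamma\log^3n$, there are at most $CN^\gamma\log^5n$ classes. $\square$

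**Proof of Theorem 3.1.** By Proposition 3.2,
$$\mathbb P(U_n\le K_n-1)\le\exp\{-(d+1)n/K_n\},$$
which gives the lower bound.

For the upper bound, let $\eta=1/(200d(d+1))$. Choose the largest $k$ for which $n_0=Kk$, with $K$ as in (1), is at most $n-n^{1-\eta}$. Then $k$ is of order $n^{2/(d+1)}$ and $K$ is of order $n^\gamma$. Consecutive values of $Kk$ differ by $O(K+k)=o(n^{1-\eta})$. Hence $N=n-n_0\sim n^{1-\eta}$.

Apply Corollary 4.2 to the first $n_0$ points of both samples. It uses at most $K\le K_n+C$ parts. The remainders $L_1,L_2$ have size at most
$$2nQ^{-1/3}\le Cn^{1-1/(150d(d+1))}\le N/20$$
for large $n$. By Proposition 5.1, these remainders and the last $N$ points of each sample need at most $CN^\gamma\log^5n$ further parts. Thus, with overwhelming probability,
$$U_n\le K_n+Cn^{\gamma(1-\eta)}\log^5n,$$
and any $c\in(0,\gamma\eta)$ will do. $\square$
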